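\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{center}
{\Large A short proof of Uchiyama's estimates of the potential function\\
of a random walk on $\Z$ with zero mean and infinite variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip6mm

\begin{abstract}
Let $a(x)$ be the potential function of an irreducible random walk on $\Z$ whose increment $X$ has zero mean and infinite variance. Put $m_\pm(x)=\int_0^x dy\int_y^\infty P[\pm X>u]\,du$ and $m=m_++m_-$. Uchiyama proved that $a(x)+a(-x)$ is always at least of order $x/m(x)$, that it is exactly of this order under a condition (H), and that
$$a(x)\asymp \frac{x}{m_-(x)}\quad\mbox{and}\quad \frac{a(-x)}{a(x)}\to0\qquad\mbox{if}\quad \frac{m_+(x)}{m_-(x)}\to0\quad(x\to\infty).$$
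We give short proofs of these results by means of the Green function of the walk killed at the origin. No cancellation in an oscillatory integral has to be estimated. The method also gives the lower bound with the best constant and for every $x\geq1$, and shows that (H) is necessary for the upper bound.
\vskip4mm\noindent
\textbf{Key words}: recurrent random walk; potential function; Green function; infinite variance\\
\textbf{AMS MSC (2020)}: Primary 60G50, Secondary 60J45.
\end{abstract}

\section{Introduction and Statements of Results}

Let $S_n$ be an irreducible random walk on $\Z$ whose increments are independent copies of a random variable $X$ with
$$EX=0\quad\mbox{and}\quad EX^2=\infty .$$
Such a walk is recurrent. We write $P_x$ and $E_x$ when it starts at $x$, and put $p(x)=P[X=x]$. The potential function and its even part are
$$a(x)=\sum_{n=0}^\infty\big(P_0[S_n=0]-P_0[S_n=-x]\big),\qquad \bar a(x)=\frac{a(x)+a(-x)}2 .$$
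The classical theory \cite{S} gives $\bar a(x)\to\infty$ and $a(x)=o(|x|)$. Uchiyama \cite{U} found the order of growth of $a$ for a wide class of walks, without assuming regular variation of the tails. Our purpose is to prove his main estimates, Theorems 1, 2 and 6 of \cite{U}, in a simpler way.

We keep his notation. For real $x\geq0$ and $t>0$ let
\begin{gather*}
\mu_\pm(x)=P[\pm X>x],\qquad \eta_\pm(x)=\int_x^\infty\mu_\pm(y)\,dy,\\
c_\pm(x)=\int_0^x y\mu_\pm(y)\,dy,\qquad m_\pm(x)=\int_0^x\eta_\pm(y)\,dy=c_\pm(x)+x\eta_\pm(x),\\
\alpha_\pm(t)=\int_0^\infty\mu_\pm(y)\sin ty\,dy,\qquad \beta_\pm(t)=\int_0^\infty\mu_\pm(y)(1-\cos ty)\,dy .
\end{gather*}
A letter without a subscript stands for the sum of the two functions, as in $m=m_++m_-$. With $\gamma=\beta_+-\beta_-$ we have
$$\Psi(t):=1-Ee^{itX}=t\alpha(t)+it\gamma(t).$$
The argument of $a$ is always an integer.

\begin{theorem}\label{T1}
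For every $x\geq1$,
$$\bar a(x)\geq\frac{x}{2m(x)}.$$
\end{theorem}

Theorem 1 of \cite{U} gives this for large $x$ with a smaller universal constant. The constant $1/2$ cannot be improved, since $\bar a(x)m(x)/x\to1/2$ when $X$ is attracted to the normal law \cite[Proposition 61(i)]{U}.

The upper bound involves the condition
$${\rm (H)}\qquad\qquad \delta_H:=\liminf_{t\downarrow0}\frac{\alpha(t)+|\gamma(t)|}{\eta(1/t)}>0.\qquad\qquad$$
The next statement is Theorem 2 of \cite{U}.

\begin{theorem}\label{T2}
{\rm (i)} Under {\rm (H)} there is a constant $C_H$, depending only on $\delta_H$, such that $\bar a(x)\leq C_H\,x/m(x)$ for all large $x$.

{\rm (ii)} If $\alpha(t)+|\gamma(t)|=o\big(t\,m(1/t)\big)$ as $t\downarrow0$, then $\bar a(x)m(x)/x\to\infty$ as $x\to\infty$.
\end{theorem}

In \cite{U} the necessity of (H) for the upper bound is proved when $m_+/m_-\to1$ and is left open in general. It follows quickly from our proof of (ii).

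\begin{theorem}\label{T3}
If $\limsup_{x\to\infty}\bar a(x)m(x)/x<\infty$, then {\rm (H)} holds. Thus $\bar a(x)\asymp x/m(x)$ if and only if {\rm (H)} holds.
\end{theorem}

Here $\asymp$ means that the ratio of the two sides stays between two positive constants. The last theorem separates $a(x)$ from $a(-x)$.

\begin{theorem}\label{T4}
If $m_+(x)/m(x)\to0$ as $x\to\infty$, then $\delta_H\geq1$ and, as $x\to\infty$,
$$\frac{a(-x)}{a(x)}\to0,\qquad a(x)\sim2\bar a(x)\asymp\frac{x}{m(x)}\sim\frac{x}{m_-(x)} .$$
\end{theorem}

This is Theorem 6 of \cite{U}. [The relation $\delta_H=1$ printed there must be read as $\delta_H\geq1$; see Remark \ref{R}.] We do not treat the further results of \cite{U} on exact asymptotics and exit problems.

The proofs in \cite{U} rest on the Fourier integral for $a$. For the lower bound the integral is cut into three parts, and the constants must be followed closely enough to see that the positive part prevails. For Theorem \ref{T4} the walk is compared with an auxiliary right-continuous walk, and a series of oscillatory integrals is controlled through moduli of continuity of $\alpha$ and $\beta_\pm$. A proof of $a(-x)/a(x)\to0$ by ladder variables is given in \cite[Theorem 1]{U2}, under the stronger hypothesis that the ascending ladder height has finite mean. The subject is also treated in the monograph \cite{U3}, which we have not been able to consult. Our comparisons refer to \cite{U} and \cite{U2}.

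We use two observations on the Green function $g$ of the walk killed at $0$. First, $g(x,\cdot)\leq2\bar a(x)$, so every bounded test function gives a lower bound for $\bar a(x)$. One test function yields Theorem \ref{T1}, and another yields Theorems \ref{T2}(ii) and \ref{T3}. Second,
$$2a(-x)-a(-2x)=g(-x,x),$$
and a walk that goes from $-x$ to $x$ without visiting $0$ has to jump upwards over the origin. This bounds $a(-x)$ in terms of the right tail of $X$ and yields Theorem \ref{T4}. The Fourier integral for $\bar a$ is used only for Theorem \ref{T2}(i). There we shorten the preparation and keep the final computation of \cite[Lemma 14]{U}.

Section 2 lists the classical facts that we assume and contains two elementary lemmas. Theorems \ref{T1} to \ref{T3} are proved in Section 3, and Theorem \ref{T4} in Section 4. Theorem \ref{T3} is not needed for the other three. We write $u\wedge v=\min\{u,v\}$ and $u^\pm=\max\{\pm u,0\}$.

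\section{Preliminaries}

Let $\tau=\inf\{n\geq0:S_n=0\}$ and $g(x,y)=\sum_{n\geq0}P_x[S_n=y,\ n<\tau]$. The only results on $a$ that we take as known are the convergence of its defining series and the following three facts \cite[Sections 28--30]{S}:
\begin{gather}
g(x,y)=a(x)+a(-y)-a(x-y)\qquad(x,y\in\Z),\label{green}\\
a(x)/|x|\to0\qquad(|x|\to\infty),\label{sublin}\\
\bar a(x)=\frac1\pi\int_0^\pi(1-\cos xt)\,\Re\frac1{\Psi(t)}\,dt .\label{fourier}
\end{gather}
By irreducibility $\Psi$ has no zero in $(0,\pi]$. The strong Markov property gives $g(x,y)\leq g(y,y)=2\bar a(y)$, and (\ref{green}) gives $g(x,y)=g(-y,-x)$. Hence we have the familiar bound
\begin{equation}\label{gbound}
0\leq g(x,y)\leq2\big[\bar a(x)\wedge\bar a(y)\big].
\end{equation}
For a bounded function $f$ on $\Z$ put $Lf(y)=f(y)-Ef(y+X)$.

\begin{lemma}\label{Ltest}
For every bounded real function $f$ on $\Z$ and every $x\geq1$,
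$$f(x)-f(0)\leq2\bar a(x)\sum_{y\in\Z}\big(Lf(y)\big)^+ .$$
\end{lemma}

\begin{proof}
By the Markov property,
$$f(x)-E_xf(S_{n\wedge\tau})=E_x\sum_{0\leq j<n\wedge\tau}Lf(S_j)\leq\sum_y g(x,y)\big(Lf(y)\big)^+ .$$
By recurrence the left side tends to $f(x)-f(0)$ as $n\to\infty$. Now use (\ref{gbound}).
\end{proof}

For positive real $x$ and $t$ put
$$\phi(x)=\frac{x}{m(x)},\qquad w(t)=t^2m(1/t).$$
Since $m'=\eta$ and $m(x)=c(x)+x\eta(x)$,
\begin{equation}\label{phi}
0\leq\phi'=\frac{c}{m^2}\leq\frac1m .
\end{equation}
In particular $w(t)/t=1/\phi(1/t)$ is non-decreasing, and so is $w$. As $x\to\infty$ we have $\phi(x)\to\infty$ because $\eta(x)\to0$, and $m(x)\to\infty$ because $EX^2=\infty$.

The next lemma takes the place of the estimates of $\alpha$ and $\beta$ in \cite[Section 2]{U}. Each of its inequalities is the expectation of a pointwise one.

\begin{lemma}\label{Lelem}
For all $t>0$,

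{\rm (a)} \ $\alpha(t)\leq4t\,c(1/t)$ \ and \ $\beta(t)\geq\eta(1/t)$;

{\rm (b)} \ $t\,m(1/t)\leq2\big[\alpha(t)+\eta(1/t)\big]$;

{\rm (c)} \ $|\Psi(t)|\leq4w(t)$ \ and \ $\beta_+(t)\leq4t\,m_+(1/t)$.
\end{lemma}

\begin{proof}
Put $U=t|X|$ and $q(u)=\frac12(u\wedge1)^2+(u-1)^+$. By Fubini's theorem,
\begin{gather*}
t\alpha(t)=E[1-\cos U],\qquad t\beta(t)=E[U-\sin U],\\
t^2c(1/t)=\tfrac12E\big[(U\wedge1)^2\big],\qquad t\eta(1/t)=E\big[(U-1)^+\big],\qquad t^2m(1/t)=Eq(U).
\end{gather*}
The same formulae hold for the functions with subscript $+$ if $U=tX^+$.

Let $u\geq0$. Part (a) follows from $1-\cos u\leq2(u\wedge1)^2$ and $u-\sin u\geq(u-1)^+$. Part (b) follows from
$$\tfrac12(u\wedge1)^2\leq2(1-\cos u)+(u-1)^+,$$
where the first term on the right suffices for $u\leq\pi$ and the second for $u>\pi$. For (c) use $\Psi(t)=E[1-e^{itX}+itX]$ and
$$u-\sin u\leq|1-e^{iu}+iu|\leq(u^2/2)\wedge(2u)\leq4q(u).$$
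\end{proof}

\section{Proofs of Theorems \ref{T1} to \ref{T3}}

\noindent{\bf 3.1.} {\sc Proof of Theorem \ref{T1}.}
\vskip2mm
The argument is a discrete form of Tanaka's formula. For real $y$ put $k(y)=E[(y+X)^+]-y^+$. Since $EX=0$,
$$k(y)=\eta_-(y)\quad(y\geq0),\qquad k(y)=\eta_+(-y)\quad(y\leq0).$$
Thus $k$ is non-negative, increases on $(-\infty,0]$, and decreases to $0$ on $[0,\infty)$. It is linear between consecutive integers.

Take $f(y)=y^+-(y-x)^+$. Then $f$ is bounded, $f(x)-f(0)=x$, and
$$Lf(y)=k(y-x)-k(y).$$
For $y\leq0$ this is non-positive. For $0<y<x$ it is at most $k(y-x)$. For $y\geq x$ it is non-negative, and its sum over these $y$ telescopes to $k(0)+\dots+k(x-1)$. Therefore
$$\sum_y\big(Lf(y)\big)^+\leq\sum_{|j|<x}k(j)=\int_{-x}^xk(y)\,dy-\frac{k(x)+k(-x)}2\leq m(x),$$
and Lemma \ref{Ltest} gives $x\leq2\bar a(x)m(x)$. \qed

\vskip3mm
\noindent{\bf 3.2.} {\sc Proof of Theorem \ref{T2}.}
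\vskip2mm
\noindent{\it Proof of} (i). Put $K=8/(\delta_H\wedge1)$. Since $t(\alpha(t)+|\gamma(t)|)\leq\sqrt2\,|\Psi(t)|$, condition (H) and Lemma \ref{Lelem}(b) give a $t_0\in(0,\pi)$ such that
$$w(t)\leq2\Big(1+\frac{2\sqrt2}{\delta_H\wedge1}\Big)|\Psi(t)|\leq K|\Psi(t)|\qquad(0<t\leq t_0).$$
For these $t$, Lemma \ref{Lelem}(a) and (\ref{phi}) yield
$$\Re\frac1{\Psi(t)}=\frac{t\alpha(t)}{|\Psi(t)|^2}\leq4K^2\,\frac{\phi'(1/t)}{t^2}.$$
The contribution of $[t_0,\pi]$ to (\ref{fourier}) is bounded in $x$. On $(0,t_0]$ we use $1-\cos xt\leq2(xt\wedge1)^2$ and substitute $y=1/t$. As $\phi'(y)\leq1/m(x)$ for $y\geq x$, we obtain
$$\bar a(x)\leq\frac{8K^2}\pi\bigg[\int_0^x\phi'(y)\,dy+x^2\int_x^\infty\frac{\phi'(y)}{y^2}\,dy\bigg]+O(1)\leq\frac{16K^2}\pi\,\phi(x)+O(1).$$
Since $\phi(x)\to\infty$, (i) holds with $C_H=6K^2$. \qed

\vskip2mm
For (ii) we apply Lemma \ref{Ltest} to a second test function. Put $\Psi^*(t)=\sup_{0\leq s\leq t}|\Psi(s)|$.

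\begin{lemma}\label{Lsup}
For every $x\geq1$,
$$\bar a(x)\geq\frac1{4x\,\Psi^*(\pi/x)} .$$
\end{lemma}

This is a counterpart for $\bar a$ of the lower bounds for mean exit times in \cite{P} and \cite{Sc}. For L\'evy processes, a two-sided estimate of this kind under a scaling condition is found in \cite[Section 2]{GLM}, where the analogue of (\ref{gbound}) is also applied to exit times. The function $h$ below is Logan's extremal function \cite{L}.

\begin{proof}
Let
$$h(u)=\frac12\int_0^\pi\cos us\,\sin s\,ds=\frac{1+\cos\pi u}{2(1-u^2)} .$$
Then $h$ is bounded, $h(0)=1$, $h(u)\geq0$ for $|u|\leq1$, and $h(u)\leq0$ for $|u|\geq1$. Put $f_0(y)=h(y/x-1)$ and $f=f_0^+$, so that $f(x)-f(0)=1$.

If $y\notin(0,2x)$, then $f(y)=0$ and hence $Lf(y)\leq0$. If $y\in(0,2x)$, then $f(y)=f_0(y)$. Since $f\geq f_0$ everywhere, for such $y$ we have
$$Lf(y)\leq Lf_0(y)=\frac12\int_0^\pi\Re\big[e^{is(y/x-1)}\Psi(s/x)\big]\sin s\,ds\leq\Psi^*(\pi/x).$$
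Lemma \ref{Ltest} now gives $1\leq2\bar a(x)\cdot2x\,\Psi^*(\pi/x)$.
\end{proof}

\noindent{\it Proof of} (ii). The hypothesis says that $|\Psi(t)|=o(w(t))$. As $w$ is non-decreasing, $\Psi^*(t)=o(w(t))$ as well. Since $w(\pi/x)\leq\pi^2m(x)/x^2$, we get $\Psi^*(\pi/x)=o(m(x)/x^2)$, and (ii) follows from Lemma \ref{Lsup}. \qed

\vskip3mm
\noindent{\bf 3.3.} {\sc Proof of Theorem \ref{T3}.}
\vskip2mm
Suppose $\bar a(x)\leq C\phi(x)$ for all $x\geq1$. For $0<t\leq1$ choose an integer $x\in[\pi/t,5/t]$. By Lemma \ref{Lsup},
\begin{equation}\label{suplow}
\Psi^*(t)\geq\Psi^*(\pi/x)\geq\frac{m(x)}{4Cx^2}\geq\kappa w(t),\qquad\kappa:=\frac1{100\,C}.
\end{equation}
To remove the supremum we use the well-known subadditivity of $|\Psi|^{1/2}$. It follows by the Schwarz inequality from
$$\Psi(s)+\Psi(t)-\Psi(s+t)=E\big[(1-e^{isX})(1-e^{itX})\big],\qquad E|1-e^{itX}|^2=2\Re\Psi(t).$$
Fix an integer $n\geq9/\kappa$ and let $0<t\leq1/n$. Every point of $[0,nt]$ has the form $jt+r$ with $j\in\{0,\dots,n-1\}$ and $0\leq r\leq t$. Using in turn $w(nt)\geq nw(t)$, (\ref{suplow}), subadditivity and Lemma \ref{Lelem}(c), we find
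\begin{align*}
3\sqrt{w(t)}\leq\sqrt{\kappa w(nt)}\leq\sqrt{\Psi^*(nt)}&\leq n\sqrt{|\Psi(t)|}+\sqrt{\Psi^*(t)}\\
&\leq n\sqrt{|\Psi(t)|}+2\sqrt{w(t)} .
\end{align*}
Hence $n^2|\Psi(t)|\geq w(t)\geq t\eta(1/t)$, so that $\delta_H\geq n^{-2}$. The second assertion now follows from Theorems \ref{T1} and \ref{T2}(i). \qed

\section{Proof of Theorem \ref{T4}}

We first bound $a(-x)$ in terms of the right tail of $X$. Put $T(u)=E[X;\,X>u]$ for $u\geq0$.

\begin{lemma}\label{Lneg}
If {\rm (H)} holds, there is a constant $C$ such that for all $x\geq1$,
\begin{equation}\label{neg}
0\leq a(-x)\leq C\bigg[1+\int_1^xT(u)\phi(u)\phi'(u)\,du+x\int_x^\infty\frac{T(u)}{m^2(u)}\,du\bigg].
\end{equation}
\end{lemma}

Related estimates of $a(-x)$ are derived from ladder heights in \cite[Theorem 2]{U2} and \cite[Proposition 64]{U}.

\begin{proof}
By Theorem \ref{T2}(i) and (\ref{gbound}) there is a constant $B$ such that $g(y,z)\leq B\phi(|y|\wedge|z|)$ for all $y,z\neq0$.

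A walk started at $-x$ can visit $x$ before time $\tau$ only after a jump from some $-y\leq-1$ to some $z\geq1$. The probability that the first such jump occurs before $\tau$ and goes from $-y$ to $z$ is at most $g(-x,-y)p(y+z)$. By the strong Markov property,
$$g(-x,x)\leq\sum_{y,z\geq1}g(-x,-y)\,p(y+z)\,g(z,x).$$
There are fewer than $n$ pairs with $y+z=n$, and for each of them both Green functions are at most $B\phi(n\wedge x)$. Hence $g(-x,x)\leq B^2\Gamma(x)$, where for real $v\geq1$
\begin{equation}\label{Gamma}
\Gamma(v):=\sum_{n\geq1}np(n)\,\phi^2(n\wedge v)=\Gamma(1)+2\int_1^vT(u)\phi(u)\phi'(u)\,du .
\end{equation}
Since $\Gamma$ is non-decreasing, (\ref{green}) gives
$$0\leq\frac{a(-x)}x-\frac{a(-2x)}{2x}=\frac{g(-x,x)}{2x}\leq B^2\int_x^{2x}\frac{\Gamma(v)}{v^2}\,dv .$$
Add these inequalities for $x,2x,4x,\dots$. By (\ref{sublin}) the result is
$$0\leq a(-x)\leq B^2x\int_x^\infty\frac{\Gamma(v)}{v^2}\,dv=B^2\bigg[\Gamma(x)+2x\int_x^\infty\frac{T(u)\phi(u)\phi'(u)}{u}\,du\bigg],$$
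where the equality follows from (\ref{Gamma}) and Fubini's theorem. Finally $\phi(u)\phi'(u)/u\leq1/m^2(u)$ by (\ref{phi}), and (\ref{neg}) follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{T4}.} Put $\varepsilon(x)=\sup_{u\geq x}m_+(u)/m(u)$, so that $\varepsilon(x)\to0$. Since $|\gamma|\geq\beta-2\beta_+$, Lemma \ref{Lelem} gives
\begin{align*}
\alpha(t)+|\gamma(t)|&\geq\alpha(t)+\eta(1/t)-8t\,m_+(1/t)\\
&\geq\big[1-16\,\varepsilon(1/t)\big]\big[\alpha(t)+\eta(1/t)\big].
\end{align*}
Thus $\delta_H\geq1$, and Lemma \ref{Lneg} applies. We show that the right side of (\ref{neg}) is $o(\phi(x))$.

The function $T(u)=\eta_+(u)+u\mu_+(u)$ is non-increasing, so
$$uT(u)\leq M(u):=\int_0^uT(v)\,dv=m_+(u)+c_+(u)\leq2m_+(u).$$
In particular $T(u)\phi(u)\leq2\varepsilon(u)\to0$. As $\phi$ increases to infinity, the first two terms in the bracket of (\ref{neg}) are $o(\phi(x))$. For the third we integrate by parts, noting that $M/m^2$ vanishes at infinity:
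$$\int_x^\infty\frac{T(u)}{m^2(u)}\,du\leq2\int_x^\infty\frac{M(u)m'(u)}{m^3(u)}\,du\leq4\varepsilon(x)\int_x^\infty\frac{m'(u)}{m^2(u)}\,du=\frac{4\varepsilon(x)}{m(x)} .$$
Hence $a(-x)=o(\phi(x))$. By Theorems \ref{T1} and \ref{T2}(i) we have $a(x)+a(-x)\asymp\phi(x)$, and the assertions of the theorem follow. \qed

\begin{remark}\label{R}
The hypothesis of Theorem \ref{T4} does not imply $\delta_H=1$. Let $X\leq1$ and $\mu_-(x)\sim bx^{-2}$ with $b>0$. Then $m_+$ is bounded, $m(x)\sim b\log x$ and $x\eta(x)\to b$. So $m_+/m\to0$, while Lemma \ref{Lelem}(b) gives $\alpha(t)/\eta(1/t)\to\infty$, that is, $\delta_H=\infty$.
\end{remark}

\end{document}
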